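# Clearing a Multiple-Access Channel after Asynchronous Arrivals: A Tight Triple-Logarithmic Penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the conflict resolution problem, an unknown set of $k$ out of $n$ stations share a slotted channel, and each must transmit once while all the others are silent. If the stations arrive together, a deterministic non-adaptive protocol can finish in $O(k\log n)$ slots, which is optimal for $k\le n^{1-\Omega(1)}$. If they arrive at arbitrary times, the best known protocol (De Marco and Kowalski, 2015) loses a factor of $\log\log n$, and it has been open whether any loss is necessary. We determine the exact order of the loss for the time needed to clear the channel after the last arrival. We give a protocol that does so in $O(k\log n\log\log\log n)$ slots for all $k$, and we prove that every deterministic non-adaptive protocol needs $\Omega(k\log n\log\log\log n)$ slots on some arrival pattern.

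## I. Introduction

The conflict resolution problem concerns stations that must each deliver one packet over a shared channel. Time is slotted, and a packet gets through only if it is the sole transmission in its slot. The problem dates back to the tree algorithms for random access [1], and it is closely tied to group testing through selective families [2].

Komlós and Greenberg [3] showed that $k$ out of $n$ stations that start together can follow fixed schedules and all succeed within $O(k+k\log\frac nk)$ slots. De Marco and Kowalski [4] extended this to arbitrary arrival times, with the bound $O(k\log n\log\log n)$. To our knowledge, the best lower bound for arbitrary arrivals has remained the one for simultaneous arrivals. This leaves open whether asynchrony has a cost, and if so, how large it is.

We answer both questions for the makespan, that is, the time at which the last packet is delivered. We first fix the model.

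### A. Problem Setup

The stations have identifiers $1,\dots,n$ and share a clock that numbers the slots $0,1,2,\dots$. A deterministic non-adaptive *protocol* specifies a set of slots $X(a,s)\subseteq\{s,s+1,\dots\}$ for each identifier $a$ and arrival time $s$.

An *arrival pattern* is a set of $k\ge1$ stations, each with an arrival time $s_a$. The protocol knows $n$, but not $k$. Station $a$ is *active* from slot $s_a$, and while active it transmits in the slots of $X(a,s_a)$. If it is the only transmitter in a slot, then it *succeeds*, and is inactive after that slot. There is no other feedback.

Let $\tau=\max_a s_a$ be the last arrival. The *clearing time* is
$$T_{\rm clr}:=(\text{slot of the last success})-\tau+1,$$
with $T_{\rm clr}=\infty$ if some station never succeeds. No protocol can finish before $\tau$, so this is the part of the makespan that the protocol controls. We study the optimal overhead
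$$\psi(n):=\inf_{\text{protocols}}\ \sup_{\text{patterns}}\ \frac{T_{\rm clr}}{k\log n}.$$
A related measure is the *latency*, the largest number of slots for which any one station is active. The latency is at least $T_{\rm clr}$.

Logarithms are natural unless a base is shown, and $\ell:=\lceil\log_2n\rceil$. All implied constants are absolute, and $n$ is sufficiently large throughout.

### B. Related Work

**Simultaneous arrivals.** The bound of [3] is tight by the lower bound on selective families in [2]. It extends to unknown $k$ by doubling. For adaptive protocols with collision detection, Greenberg and Winograd [5] proved a lower bound of $\Omega(k\log n/\log k)$.

**Asynchronous arrivals.** The closest work to ours is [4], in which every station succeeds within $O(k\log n\log\log n)$ slots. Together with [2], this gives
$$\Omega(1)\le\psi(n)\le O(\log\log n).$$
A doubly logarithmic factor also appears in algorithms for wake-up, where a single success suffices [6], [7], and for broadcasting in radio networks [8], [9]. Without a shared clock, deterministic non-adaptive conflict resolution needs time nearly quadratic in $k$ [10]. The role of the clock for randomized protocols is studied in [11].

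**Proof techniques.** Our protocol uses two known devices. One is time-sharing between transmission densities [12]. The other is an age-dependent density combined with a sweep over correction factors [4], [8], [9].

Our converse prevents successes by making the number of transmitters even, as in the bounds for locally thin families in [13]. Its first lemma is in the spirit of the statistical covering lemmas of Green and Ruzsa [14] and Sanders [15]. All of our proofs are self-contained.

### C. Contributions

Our main result is the following.

**Theorem 1.** *(Optimal overhead)* We have $\psi(n)=\Theta(\log\log\log n)$.

- The upper bound reduces the overhead for the clearing time from $\log\log n$ to $\log\log\log n$. As in [3], [4], the protocol is obtained by the probabilistic method.
- The lower bound holds for arbitrary deterministic non-adaptive schedules. It shows that the Komlós–Greenberg bound is unattainable under asynchronous arrivals, even with a shared clock and even if only the time after the last arrival is counted.
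- The lower bound also applies to the latency. We do not determine the exact order of the latency, and we do not improve the latency guarantee of [4].

The upper bound is proved in Section II and the lower bound in Section III.

## II. Achievability Result

The protocol first ensures that all but a few of the waiting stations have ages within a factor $O(\log\log n)$ of each other. These ages occupy only $O(\log\log\log n)$ dyadic scales, and the protocol time-shares between those.

### A. The Protocol

The *age* of station $a$ in slot $t$ is $A=t-s_a+1$. A *mode* assigns a transmission probability $p(A)$ to each age. Set
$$m_0:=\lceil4\log_2\ell\rceil,\qquad B:=\lceil2\log_2\log_2\ell\rceil,\qquad \Pi:=n^3.$$
A random mode is drawn from one of the following three families, each chosen with probability $1/3$.

1. Draw $e$ uniformly from $\{1,\dots,\ell+1\}$, and set $p(A)=2^{-e}$.
2. Draw $m$ uniformly from $\{0,\dots,m_0\}$, and set $p(A)=\min\{1,2^{m-1}/A\}$.
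3. Draw $i$ uniformly from $\{0,\dots,B-1\}$, and independently draw an integer $c\ge0$ with probability $2^{-c-1}$. Let $j(A)$ be the largest integer congruent to $i$ modulo $B$ with $2^{j(A)}\ell\le A$. Set $p(A)=\min\{1,4^{c-1}2^{-j(A)}\}$.

For each residue $t$ modulo $\Pi$, draw a mode $p_t$ and uniform variables $\xi_{a,t}\in[0,1]$ for $a=1,\dots,n$, all independently. Extend these periodically, and define
$$X(a,s):=\{t\ge s:\ \xi_{a,t}<p_t(t-s+1)\}.$$

Given the ages of the stations active in slot $t$, let $\sigma_t$ be the probability that exactly one of them transmits under a fresh draw of the mode and the uniform variables. Thus $\sigma_t$ is a function of these ages alone. The *load* under a given mode is the sum of their transmission probabilities. If the load is $L\le\frac12$, then under that mode
$$\mathbb P[\text{exactly one transmits}]\ge L(1-L)\ge L/2. \tag{1}$$

### B. Initial Non-Asymptotic Bound

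**Lemma 1.** *(Uniform bound over executions)* Some realization of the protocol has the following property in every execution. Let $J$ be an interval of at most $\Pi$ slots. Suppose that $y$ stations are active at some time in $J$, and that their ages while active in $J$ are at most $\Pi$. Then
$$\sum_{t\in J}\sigma_t\le17y\ell .$$

*Proof.* We may assume $y\ge1$. The *record* of $J$ lists its first slot modulo $\Pi$ and its length. For each of the $y$ stations, it also lists the identifier, the arrival time relative to $J$, and the last slot of $J$ in which the station is active. There are at most $\Pi^2(2n\Pi^2)^y\le n^{14y}$ records with $y$ stations.

A record determines the active stations and their ages throughout $J$, and hence every $\sigma_t$. In an execution with this record, a success in $J$ can occur only in one of the at most $y$ listed last slots.

For a fixed record, the events that exactly one of the prescribed active stations transmits are independent across the slots of $J$, with probabilities $\sigma_t$. If $\sum_t\sigma_t>17y\ell$, then the probability that none of them occurs outside the listed slots is at most
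$$\exp\Big(y-\sum_t\sigma_t\Big)\le e^{-16y\ell}\le n^{-16y}.$$
A union bound over all records gives a total of at most $\sum_{y\ge1}n^{-2y}<1$. ∎

### C. Asymptotic Analysis

**Theorem 2.** *(Achievability)* The protocol of Lemma 1 satisfies $T_{\rm clr}=O(k\log n\log\log\log n)$ for every arrival pattern.

*Proof.* We use the three families in turn.

*Step 1: a crude bound.* If $y\ge1$ stations are active, then some mode of the first family has load $y2^{-e}\in(\frac14,\frac12]$. By (1),
$$\sigma_t\ge\frac1{48\ell}\quad\text{whenever some station is active.} \tag{2}$$
A *busy period* is a maximal interval in which every slot has an active station. All stations active in a busy period also arrive in it.

Apply Lemma 1 to the first $\Pi$ slots of a busy period, or to all of it if it is shorter. By (2), there are at most $816k\ell^2<\Pi$ such slots. Hence every busy period, and every age, is at most $816k\ell^2$. In particular, Lemma 1 applies to every subinterval of a busy period.

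*Step 2: few stations are old.* Fix a busy period, and call a slot *crowded* if at least $k/\ell$ stations are active in it. Let $\Lambda_t$ be the sum of $1/A$ over the stations active in slot $t$. Then
$$\sum_t\Lambda_t\le k(1+\log\Pi)\le4k\ell,$$
so $\Lambda_t>1$ in at most $4k\ell$ slots.

In any other crowded slot, Step 1 gives $1\ge\Lambda_t\ge1/(816\ell^3)\ge\ell^{-4}$. Some mode of the second family then has load in $(\frac14,\frac12]$, so $\sigma_t\ge1/(24(m_0+1))$. By Lemma 1, the number of crowded slots is at most
$$H:=\lceil Ck\ell\log\ell\rceil$$
for an absolute constant $C$.

Call a station *old* if it is active in slot $\tau$ with age greater than $H$. There are fewer than $k/\ell$ old stations, since otherwise the $H+1$ slots ending at $\tau$ would all be crowded.

*Step 3: clearing the channel.* For $t\ge\tau$, the number $y_t$ of active stations is non-increasing. Put $j^*=\lfloor\log_2k\rfloor$, and consider a slot satisfying
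$$\tau+k\ell\le t\le\tau+H,\qquad y_t\ge2k/\ell. \tag{3}$$
Every active station has age at least $2^{j^*}\ell$. At least half of them are not old, and these have age at most $2H<2^{j^*+B}\ell$.

Consider the third family with $i\equiv j^*\pmod B$. Every active station has $j(A)\ge j^*$, with equality for those that are not old. Since $y_t\le k<2^{j^*+1}$, there is an integer $c\ge0$ with
$$y_t\,4^{c-1}2^{-j^*}\in(\tfrac18,\tfrac12].$$
The corresponding mode has load in $(\frac1{16},\frac12]$, and $4^c\le2k/y_t$. By (1),
$$\sigma_t\ge\frac{2^{-c}}{192B}\ge\frac{\sqrt{y_t/k}}{272B}. \tag{4}$$

For each $r\ge0$, the slots satisfying (3) and $2^{-r-1}k<y_t\le2^{-r}k$ form an interval, in which at most $2^{-r}k$ stations are active. By Lemma 1 and (4), this interval has length $O(2^{-r/2}k\ell B)$. Summing over $r$, only $O(k\ell B)$ slots satisfy (3).

Since $k\ell B=o(H)$, it follows that $y_t<2k/\ell$ for some $t\le\tau+O(k\ell B)$. By (2) and Lemma 1, the remaining stations all succeed within a further $O(k\ell)$ slots. As $B=O(\log\log\log n)$, the theorem follows. ∎

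## III. Converse Result

**Theorem 3.** *(Converse)* For every protocol, there is an arrival pattern with $k\le n^{1/20}$ stations and
$$T_{\rm clr}=\Omega(k\log n\log\log\log n).$$

The pattern consists of *jammers* and *victims*. The jammers prevent all successes during a long window, so that the victims become much older than their number would suggest. The arrivals then stop. The victims cannot tell when this happens or how many they are. We show that they cannot use the right transmission density for all of the $\Theta(\log\log\log n)$ possible scales.

### A. Completing a Random Set

A random set of stations produces collisions in the slots where it is expected to have many transmitters. In the other slots, we add stations to make the number of transmitters even. We must do so without discarding any of the original stations, since they are needed for the collisions. The next lemma achieves this.

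**Lemma 2.** *(Completion)* Let $\Omega$ be a set of size $N$, let $Z$ be a finite set, and let $\chi_a\in\mathbb F_2^Z$ for $a\in\Omega$. Let $w_t\in[0,\infty]$, $t\in Z$, be weights such that
$$\sum_{t:\,\chi_a(t)=1}w_t\le\tfrac1{20}\log N\qquad\text{for all }a\in\Omega,$$
and put $m:=\sum_{t\in Z}e^{-w_t}$. Suppose that $N$ is sufficiently large and $h,m\le N^{1/10}$.

Draw $x_1,\dots,x_h$ independently and uniformly from $\Omega$. With probability $1-O(N^{-1/10}\log N)$, the following holds. For every $F\subseteq\Omega$ with $|F|\le N^{1/5}$, there is a set $Q\subseteq\Omega\setminus F$ with
$$\sum_{a\in Q}\chi_a=\sum_{i=1}^h\chi_{x_i},\qquad |Q|\le3h+\frac{20m}{\log N}.$$

*Proof.* Put $z=N^{-1/10}$. For $D\subseteq\Omega$ and $s\in\mathbb F_2^Z$, let $\delta_D(s)$ be the smallest size of a subset of $D$ whose vectors sum to $s$, or $\infty$ if there is none. Taking symmetric differences shows that $\delta_D$ is subadditive. Define
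$$f_D(s):=z^{\delta_D(s)},\qquad \Phi_D(y):=\sum_s f_D(s)f_D(s+y).$$
Then $\Phi_D(0)\ge1$, and $\Phi_D(y)$ is non-decreasing in $D$.

*An upper bound on $\Phi$.* The sum $\delta_D(s)+\delta_D(s+y)$ is at least $\delta_D(y)$ and at least $\delta_D(s)$, so it is at least their average. The assumption on the weights gives $z^{\delta_D(s)/2}\le\exp(-\sum_{t:s(t)=1}w_t)$. Therefore
$$\Phi_D(y)\le z^{\delta_D(y)/2}\prod_{t\in Z}(1+e^{-w_t})\le z^{\delta_D(y)/2}e^m. \tag{5}$$

*Adding one element.* Fix $a\in\Omega$ and write $\chi=\chi_a$. For each $s$, put
$$\alpha=f_D(s),\quad\beta=f_D(s+y),\quad\alpha'=f_D(s+\chi),\quad\beta'=f_D(s+y+\chi).$$
We have $f_{D\cup\{a\}}(s+\chi)\ge\max\{\alpha',z\alpha\}$ and $f_{D\cup\{a\}}(s+y+\chi)\ge\max\{\beta',z\beta\}$. The product of these two values is thus at least
$$\max\{\alpha'\beta',z^2\alpha\beta\}\ge\alpha'\beta'+z^2\alpha\beta-\tfrac z2(\alpha\beta'+\alpha'\beta),$$
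where we used $\min\{\alpha'\beta',z^2\alpha\beta\}\le z\sqrt{\alpha\beta'\cdot\alpha'\beta}$. Summing over $s$ gives
$$\Phi_{D\cup\{a\}}(y)\ge(1+z^2)\Phi_D(y)-z\,\Phi_D(y+\chi_a). \tag{6}$$

*Few elements are useful.* Call $a$ *useful for $(D,y)$* if
$$\Phi_D(y)\ge(z/2)^h\quad\text{and}\quad\Phi_{D\cup\{a\}}(y)>(1+z^2/2)\Phi_D(y).$$
Let $\nu=\lceil\sqrt N\rceil$. Independently of the $x_i$, draw $d_1,\dots,d_\nu$ independently and uniformly from $\Omega$, and put $D_j=\{d_1,\dots,d_j\}$.

Fix $y$. Whenever $d_{j+1}$ is useful for $(D_j,y)$, the value of $\log\Phi$ rises by at least $z^2/4$, starting from at least $-h\log\frac2z$. By (5), it never exceeds $m$. Hence this happens for at most $4z^{-2}(m+h\log\frac2z)$ indices $j$.

Now let $D=D_j$ for a uniformly random $j\in\{0,\dots,\nu-1\}$, and put $y_i=\chi_{x_1}+\dots+\chi_{x_i}$. The pair $(D,x_i)$ has the same law as $(D_j,d_{j+1})$, and it is independent of $y_{i-1}$. So the probability that some $x_i$ is useful for $(D,y_{i-1})$ is at most
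$$\frac{4h(m+h\log\frac2z)}{z^2\nu}=O(N^{-1/10}\log N).$$
By Markov's inequality, with probability $1-O(N^{-1/10}\log N)$ over $x_1,\dots,x_h$, the conditional probability of this event is at most $\frac12$. Fix such a sequence.

*Finding $Q$.* Given $F$, we have $\mathbb P[D\cap F\ne\emptyset]\le\nu|F|/N<\frac12$. Hence there is a set $D$, disjoint from $F$, such that no $x_i$ is useful for $(D,y_{i-1})$.

If $\Phi_D(y_{i-1})\ge(z/2)^{i-1}$, then (6) gives $\Phi_D(y_i)\ge\frac z2\Phi_D(y_{i-1})$. By induction, $\Phi_D(y_h)\ge(z/2)^h$. Comparing with (5) yields
$$\delta_D(y_h)\le\frac{2(m+h\log\frac2z)}{\log\frac1z}\le3h+\frac{20m}{\log N}.\qquad∎$$

### B. Additional Notation

Fix a protocol, and set
$$M:=\lfloor\tfrac1{20}\log_2n\rfloor,\qquad\epsilon:=(\log\log n)^{-1/2},\qquad g:=\lfloor\tfrac12\log_2\tfrac1\epsilon\rfloor,$$
$$\lambda:=2\log\tfrac1\epsilon,\qquad\beta:=\frac{\ell}{80\log\frac1\epsilon}.$$
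Note that $g=\Theta(\log\log\log n)$.

To each time $s\in\{0,\dots,2^M-1\}$, assign its own $\lfloor n/2^M\rfloor$ stations. If such a station $a$ is used, it arrives at $s_a=s$, and we write $X_a=X(a,s_a)$. It remains only to choose which stations to use. For a set of times $\Gamma$, let $\Omega(\Gamma)$ be the set of stations assigned to these times.

A *configuration* $(I,\Gamma,P,E)$ consists of:

- a dyadic interval $I\subseteq\{0,\dots,2^M-1\}$ of length $2^u$;
- the intersection $\Gamma$ of $I$ with a residue class modulo $2^v$, where $M/2\le v\le u$;
- a pool $P\subseteq\Omega(\Gamma)$ and a set $E\subseteq I$ such that $|X_a\cap E|\le\beta$ for every $a\in P$.

Its sample size and loads are
$$h:=\Big\lceil\frac{\epsilon|I|}{\ell}\Big\rceil,\qquad L(t):=h\,\frac{|\{a\in P:t\in X_a\}|}{|\Omega(\Gamma)|},$$
and its *weak* slots are $Y:=\{t\in I\setminus E:L(t)<\lambda\}$. The slots of $E$ will be cheap in Lemma 2, because each station uses few of them. The slots outside $E\cup Y$ will almost all be jammed by a random sample.

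We will use the bound
$$\mathbb P[\mathrm{Bin}(h,p)\le1]\le2\,\mathbb E\big[2^{-\mathrm{Bin}(h,p)}\big]\le2e^{-hp/2}. \tag{7}$$

### C. Choosing the Window

**Lemma 3.** *(A window with few weak slots)* There is a configuration with $u-v\ge2$, $|P|\ge\frac12|\Omega(\Gamma)|$, and $|Y|\le\epsilon|I|$.

*Proof.* Define the potential of a configuration as
$$\Psi:=2\frac{|P|}{|\Omega(\Gamma)|}+\frac{|E|}{|I|}\le3.$$
Put $q=\lceil\epsilon^{-3}\rceil$ and $b=\lceil\log_2(4/\epsilon)\rceil$. We claim that if $|Y|>\epsilon|I|$ and $u-v\ge2q(b+1)$, then there is another configuration with
$$\Psi'\ge\Psi+\frac\epsilon2,\qquad u'-v'\ge\frac{u-v}{2q}. \tag{8}$$

Let $E^+=E\cup Y$. By the definition of $Y$,
$$\frac1{|\Omega(\Gamma)|}\sum_{a\in P}|X_a\cap E^+|\le\beta+\frac{\lambda|I|}{h}\le\beta+\frac{\lambda\ell}{\epsilon}. \tag{9}$$
Put $r=\lfloor(u-v)/q\rfloor$ and $v_i=v+ir$. For $0\le i<q$, let
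$$n_i(a):=|\{t\in X_a\cap E^+:\ 2^{v_i}\le t-s_a<2^{v_{i+1}}\}|.$$
These ranges are disjoint, so $\sum_in_i(a)\le|X_a\cap E^+|$.

Choose $i$ uniformly from $\{0,\dots,q-1\}$, and put $u'=v_{i+1}$ and $v'=v_i+b$. Then $u'-v'=r-b\ge(u-v)/(2q)$. Choose $I'$ uniformly among the dyadic subintervals of $I$ of length $2^{u'}$. Choose $\Gamma'$ uniformly among the residue classes modulo $2^{v'}$ into which $\Gamma\cap I'$ splits. Define
$$P':=\{a\in P\cap\Omega(\Gamma'):n_i(a)\le\beta\},$$
$$E':=\{t\in E^+\cap I':\ t-s\notin[0,2^{v_i})\text{ for all }s\in\Gamma'\}.$$
If $a\in P'$ and $t\in X_a\cap E'$, then $2^{v_i}\le t-s_a<2^{v_{i+1}}$. Hence $|X_a\cap E'|\le\beta$, and $(I',\Gamma',P',E')$ is a configuration.

A uniform element of $\Omega(\Gamma')$ is uniform on $\Omega(\Gamma)$ and independent of $i$. By (9) and Markov's inequality,
$$\mathbb E\frac{|P'|}{|\Omega(\Gamma')|}\ge\frac{|P|}{|\Omega(\Gamma)|}-\frac{\beta+\lambda\ell/\epsilon}{q\beta}\ge\frac{|P|}{|\Omega(\Gamma)|}-\frac\epsilon8.$$
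The last step holds because the subtracted term is $O(\epsilon^2\log^2\frac1\epsilon)$.

The condition in the definition of $E'$ excludes at most $|\Gamma'|2^{v_i}=2^{-b}|I'|$ slots. Therefore
$$\mathbb E\frac{|E'|}{|I'|}\ge\frac{|E|}{|I|}+\epsilon-\frac\epsilon4.$$
Thus $\mathbb E\Psi'\ge\Psi+\epsilon/2$, and some outcome satisfies (8).

Start with $u=M$, $v=\lceil M/2\rceil$, any admissible $\Gamma$, $P=\Omega(\Gamma)$ and $E=\emptyset$, so that $\Psi=2$. Apply the claim for as long as $|Y|>\epsilon|I|$. Since $\Psi\le3$, it can be applied at most $2/\epsilon$ times. Throughout,
$$u-v\ge\frac M3(2q)^{-2/\epsilon}=M^{1-o(1)}\ge2q(b+1),$$
because $\epsilon^{-1}\log\frac1\epsilon=o(\log M)$. So the process stops only when $|Y|\le\epsilon|I|$. At that point $\Psi\ge2$, which implies $|P|\ge\frac12|\Omega(\Gamma)|$. ∎

### D. Choosing the Final Interval

Fix the configuration of Lemma 3. Let $J_0$ be the last quarter of $I$, and let $R_0$ consist of the stations of $P$ that arrive before $J_0$. Exactly a quarter of $\Omega(\Gamma)$ arrives in $J_0$, so $|R_0|\ge\frac14|\Omega(\Gamma)|$.

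**Lemma 4.** *(A scale that the protocol serves poorly)* There are an interval $J\subseteq J_0$, a pool $R\subseteq R_0$, a positive integer $h'$, and weights $w_t\in[0,\infty]$ for $t\in J$, such that:

1. $|J|\ge\frac14\sqrt\epsilon\,|I|$, $\;|R|\ge n^{0.9}$, and $h'=O(|J|/(g\ell))$;
2. $\sum_{t\in X_a\cap J}w_t\le\ell/80$ for every $a\in R$;
3. if $\pi_t$ is the probability that $t\in X_a$ for at most one of $h'$ independent uniform draws $a$ from $R$, then $\sum_{t\in J}e^{-w_t}\pi_t\le8|J|/g$.

*Proof.* Let $K=2560$, and let $h_0$ be the power of two satisfying
$$\frac{K|J_0|}{g\ell}\le h_0<\frac{2K|J_0|}{g\ell}.$$
Put $h_i=2^{-i}h_0$ for $0\le i\le g$. These are integers, since $|I|\ge2^{M/2}$.

Choose a slot $t^*$ uniformly from $J_0$. Let $J_i$ be the dyadic interval of length $2^{-i}|J_0|$ that contains it. Given $R_i$, define
$$L_i(t):=h_i\frac{|\{a\in R_i:t\in X_a\}|}{|R_i|},\qquad w_i(t):=\max\Big\{0,\tfrac12\log\frac1{L_i(t)}\Big\}.$$
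Let $R_{i+1}$ consist of the $\lceil\frac34|R_i|\rceil$ stations of $R_i$ with the smallest values of $\sum_{t\in X_a\cap J_i}w_i(t)$, breaking ties by identifier. For every $t$,
$$L_{i+1}(t)\le\tfrac12\cdot\tfrac43\,L_i(t)=\tfrac23L_i(t). \tag{10}$$

For $0\le i<g$, define
$$\kappa_i(t):=\begin{cases}\sqrt{L_i(t)}&\text{if }L_i(t)<1,\\[2pt] \min\{1,2e^{-L_{i+1}(t)}\}&\text{if }L_i(t)\ge1.\end{cases}$$
By (10), the terms of the first kind sum over $i$ to at most $(1-\sqrt{2/3})^{-1}<5.5$. The terms of the second kind come from an initial segment of indices, and $L_{i+1}(t)\ge1$ for all but the last of these. By (10) again, they sum to at most $1+\sum_{j\ge0}2e^{-(3/2)^j}<2.5$. Hence $\sum_i\kappa_i(t^*)\le8$ for every outcome.

The function $\kappa_i$ is determined by $J_i$, and given $J_i$, the slot $t^*$ is uniform on $J_i$. So for some $i<g$ and some outcome,
$$\sum_{t\in J_i}\kappa_i(t)\le\frac{8|J_i|}{g}. \tag{11}$$
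Take $J=J_i$, $R=R_{i+1}$, $h'=h_i$ and $w_t=w_i(t)$.

Item 1 follows from $2^g\le\epsilon^{-1/2}$ and $|R|\ge\frac14(\frac34)^g\lfloor n/2^M\rfloor$.

For item 2, note that $\frac L2\log\frac1L\le\sqrt L$ for $0\le L<1$. By (11), the average of $\sum_{t\in X_a\cap J}w_t$ over $a\in R_i$ is at most
$$\frac1{h_i}\sum_{t\in J}\kappa_i(t)\le\frac{8\ell}{K}.$$
By Markov's inequality, each station kept in $R_{i+1}$ has at most four times this value, namely $\ell/80$.

For item 3, the expected number of draws with $t\in X_a$ is $2L_{i+1}(t)$. By (7), $e^{-w_t}\pi_t\le\kappa_i(t)$, and (11) completes the proof. ∎

### E. Proof of Theorem 3

Let $W$ be the set of slots of $I$ that precede $J$. Let $P_W$ consist of the stations of $P$ that arrive in $W$, so that $R\subseteq P_W$. Extend the weights of Lemma 4 to $W$ by setting $w_t=\log\frac1\epsilon$ for $t\in E$ and $w_t=0$ otherwise. Each station of $P_W$ then has weight at most $\beta\log\frac1\epsilon=\ell/80$ on $W$. Each station of $R$ has weight at most $\ell/40$ on $W\cup J$.

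**Four random samples.** Independently draw two samples $S_1,S_2$ of $h$ stations from $P_W$, and two samples $V_1,V_2$ of $h'$ stations from $R$. All draws are uniform and with replacement. Say that a sample *jams* slot $t$ if $t\in X_a$ for at least two of its draws. For $j=1,2$, define
$$Z(S_j):=\{t\in W:\ S_{3-j}\text{ does not jam }t\},$$
$$Z(V_j):=\{t\in W:\ S_1\text{ does not jam }t\}\cup\{t\in J:\ V_{3-j}\text{ does not jam }t\}.$$
Each of the four samples is independent of its own set $Z$. Write $m(\cdot)=\sum_{t\in Z(\cdot)}e^{-w_t}$.

Let $t\in W\setminus(E\cup Y)$. Every station of $P$ with $t\in X_a$ belongs to $P_W$, so the expected number of draws of $S_j$ with $t\in X_a$ is at least $L(t)\ge\lambda$. By (7), $S_j$ fails to jam $t$ with probability at most $2\epsilon$. Using Lemmas 3 and 4,
$$\mathbb E\,m(S_j)\le\epsilon|E|+|Y|+2\epsilon|I|\le4\epsilon|I|,\qquad \mathbb E\,m(V_j)\le4\epsilon|I|+\frac{8|J|}g.$$
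We have $\epsilon|I|\le4\sqrt\epsilon\,|J|=o(|J|/g)$. Hence, with probability at least $\frac12$, the four values of $m$ sum to at most $34|J|/g$.

**Completing the samples.** Apply Lemma 2 to each sample, conditionally on the other three, with $\chi_a$ the indicator of $X_a$ on the corresponding set $Z$. Each pool has size $N\ge n^{0.9}$, so $\log N\ge\ell/2$, and the weight condition holds. The sample sizes and the values of $m$ are at most $2^M\le N^{1/10}$.

With probability $1-o(1)$, the conclusion of Lemma 2 holds for all four samples, and all $2h+2h'$ draws are distinct. Fix an outcome with these properties for which the values of $m$ sum to at most $34|J|/g$.

Choose the four sets $Q$ one after another, each time letting $F$ contain every station of the relevant pool that has been sampled or chosen so far. Adding each set $Q$ to its sample gives disjoint sets $\bar S_1,\bar S_2,\bar V_1,\bar V_2$. Each of them has an even number of stations with $t\in X_a$ for every $t$ in its own set $Z$. Their total size is
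$$k\le8(h+h')+\frac{40}{\ell}\cdot\frac{34|J|}{g}=O\Big(\frac{|J|}{g\ell}\Big). \tag{12}$$
In particular $k\le2^M\le n^{1/20}$, which also justifies the requirement $|F|\le N^{1/5}$.

**The execution.** Let these $k$ stations arrive at their assigned times, all of which lie in $W$.

We first show by induction that no station succeeds in $W$. Let $t\in W$, and suppose that there has been no earlier success. The transmitters in slot $t$ are then exactly the chosen stations with $t\in X_a$.

- If $S_1$ or $S_2$ jams $t$, then there are at least two transmitters.
- Otherwise, $t$ belongs to all four sets $Z$, so the number of transmitters is even.

Next, call the members of $\bar V_1\cup\bar V_2$ victims. Let $t\in J$, and suppose that no victim has succeeded earlier.

- If $V_1$ or $V_2$ jams $t$, then at least two victims transmit.
- Otherwise, $t\in Z(V_1)\cap Z(V_2)$, so an even number of victims transmit.

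In either case no victim succeeds in slot $t$, whatever the other stations do.

The last arrival precedes $J$, and the victims are still active after $J$. By (12),
$$T_{\rm clr}\ge|J|=\Omega(k\ell g)=\Omega(k\log n\log\log\log n).$$
This proves Theorem 3. Together with Theorem 2, it proves Theorem 1. ∎

## IV. Conclusion

We have shown that, for deterministic non-adaptive conflict resolution with a shared clock, asynchronous arrivals increase the optimal worst-case clearing time by a factor of $\Theta(\log\log\log n)$. The two bounds reflect the same quantity. An adversary can keep stations waiting for a polynomial in $\log\log n$ times longer than their number warrants. The protocol must then divide its time among the dyadic scales in this range.

Two questions remain. One is the exact order of the latency, for which [4] is still the best upper bound. The other is to construct an optimal protocol explicitly.
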